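\documentclass[reqno]{amsart}
\usepackage{amssymb,esint,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}

\begin{document}

\title[Dimension-free estimates, singular-degenerate coefficients]
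{Dimension-free estimates for parabolic equations with singular or degenerate coefficients measurable in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the conormal problem in $\{x_d>0\}$ for divergence form parabolic equations whose coefficients are a weight $\mu(x_d)$ times a uniformly elliptic matrix. For $\mu=x_d^\alpha$ with $\alpha>-1$, Dong and Phan proved solvability in weighted Sobolev spaces when the matrix has small mean oscillation in $(t,x')$. We show that their estimate holds with a constant depending only on $p$ and the ellipticity, and neither on $\alpha$ nor on $d$. Moreover, the matrix may be merely measurable in $(t,x_d)$, as long as $a_{dd}$ is locally close to a product $a(t)b(x_d)$. The same constant works for every monotone or log-concave weight. More generally, we determine all weights for which the estimate holds, with no doubling assumption. For systems, the uniformity in $\alpha$ is false.
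\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns $L_p$ estimates for parabolic equations in a half space whose coefficients may vanish or blow up as functions of the normal variable. Let $\bR_+=(0,\infty)$, $\bR^d_+=\bR^{d-1}\times\bR_+$, $\Omega_T=(-\infty,T)\times\bR^d_+$ for $T\in(-\infty,\infty]$, and $\Omega=\Omega_\infty$. Let $A=(a_{ij})$ be a real measurable matrix on $\Omega$, not necessarily symmetric, such that for some $\kappa\in(0,1)$
\begin{equation}\label{ell}
A\xi\cdot\xi\ge\kappa|\xi|^2,\qquad |A\xi|\le\kappa^{-1}|\xi|\qquad\text{for all }\xi\in\bR^d.
\end{equation}
By a \emph{weight} we mean a positive function $\mu$ on $\bR_+$ that is integrable on every $(0,R)$ and satisfies $1/\mu\in L_{1,\mathrm{loc}}(\bR_+)$. For $\lambda>0$ we study
\begin{equation}\label{eq}
\left\{
\begin{aligned}
\mu(x_d)(u_t+\lambda u)-D_i[\mu(x_d)(a_{ij}D_ju-F_i)]&=\sqrt\lambda\,\mu(x_d)f\\
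\lim_{x_d\to0^+}\mu(x_d)(a_{dj}D_ju-F_d)&=0
\end{aligned}\right.\quad\text{in }\Omega_T
\end{equation}
and the estimate
\begin{equation}\label{est}
\|Du\|_{L_p(\Omega_T,\mu)}+\sqrt\lambda\|u\|_{L_p(\Omega_T,\mu)}
\le N\|F\|_{L_p(\Omega_T,\mu)}+N\|f\|_{L_p(\Omega_T,\mu)}.
\end{equation}

Dong and Phan \cite[Theorem 2.2]{DP} proved \eqref{est} and unique solvability for $\mu=x_d^\alpha$, $\alpha\in(-1,\infty)$, and $p\in(1,\infty)$. They assume that $A$ has small mean oscillation in $(t,x')$, where $x'=(x_1,\dots,x_{d-1})$. Both $N$ and the required smallness depend on $(d,\kappa,\alpha,p)$. We improve this theorem in three ways.
\begin{enumerate}
\item The constant $N$ depends only on $\kappa$ and $p$. The required smallness of the oscillation does not depend on $\alpha$.
\item No regularity in $(t,x_d)$ is needed for the entries other than $a_{dd}$. That entry need only be close, in small cylinders, to a product $a(t)b(x_d)$ of measurable functions.
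\item The weight $x_d^\alpha$ can be replaced by any weight satisfying an explicit one-dimensional condition, and this condition is necessary. It holds with constant one for all monotone and all log-concave weights, for instance $x_d^\alpha$, $e^{-1/x_d}$, and $e^{\pm x_d^2}$.
\end{enumerate}
The two ends of the range of $\alpha$ are natural singular limits. The value $\alpha=1-2s$ arises in the extension problem for the fractional heat operator of order $s$, so $\alpha\to-1$ corresponds to $s\to1$. Large integer values of $\alpha$ describe functions that are radial in $\alpha+1$ variables. The doubling constant of $x_d^\alpha$ is unbounded in both limits.

We now describe the closest earlier work. Partially VMO coefficients go back to Kim and Krylov \cite{KK}. In \cite{DP18}, Dong and Phan treated $A_2$ weights that satisfy an $A_1$ condition away from the boundary. Bekmaganbetov and Dong \cite{BD} extended the divergence form results of \cite{DP} to systems and to singular lower-order terms. These two papers use doubling and require small oscillation in time, and their constants depend on $d$ and on the weight. For $\mu\equiv1$, Dong and Kim \cite{DK11} allowed coefficients measurable in $(t,x_d)$, with $a_{dd}$ measurable in only one of these variables; see also \cite{DJK}. Some restriction on $a_{dd}$ is unavoidable. Indeed, Dong and Li \cite{DL} showed that for each $p\ne2$ the gradient estimate fails for some measurable $a_{dd}(t,x_d)$ when $d=1$ and $\mu\equiv1$. Dimension-free estimates for coefficients depending only on $t$ are due to Krylov and Priola \cite{KP}. To our knowledge, the independence of $d$ is new even for $\mu\equiv1$ and $A=A(x_d)$.

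Our results are for scalar equations, and we show that (1) is false for systems. The required smallness of the oscillation still depends on $d$. We do not treat the mixed-norm or non-divergence form results of \cite{DP}.

The proof does not use Lipschitz estimates for homogeneous equations. It has three parts.

The first is a square function estimate for resolvents, valid for every weight and every measurable $A$ (Lemma \ref{lem-sq}). It controls the tangential derivatives. Its proof adapts Stein's argument for Littlewood--Paley functions \cite{St70}, with a convex function familiar from Nazarov and Treil \cite{NT}. For self-adjoint elliptic operators, related bounds appear in Cometx and Ouhabaz \cite{CO}.

The second is a one-dimensional inequality that recovers the normal derivative (Lemma \ref{lem-1d}). The intervals in its proof are chosen as in Shen's work on reverse H\"older potentials \cite{Sh}. We combine it with the rescaling idea of Dong and Kim \cite{DK10}.

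The third is a perturbation argument that needs no doubling and increases the constant only by an absolute factor. It uses Haj\l asz's pointwise inequality \cite{Ha} and Lewis's method of truncating and integrating over the levels \cite{Le,KL}. Here both the solution and the dual solution are truncated, on the same set.

Section \ref{sec2} contains the precise statements. Section \ref{sec3} deals with the weight and with $L_2$-solutions. Coefficients independent of $x'$ are treated in Section \ref{sec4} and general coefficients in Section \ref{sec5}. The necessity of the condition on the weight and the counterexample for systems are proved in Section \ref{sec6}.

\section{Notation and main theorems}\label{sec2}

\subsection{Notation}
We write $y=x_d$, $z'=(t,x')$, $z=(z',y)$, and $d\mu=\mu(y)\,dz$. The measure $\mu(y)\,dy$ on $\bR_+$ is also denoted by $\mu$. The norm of $L_q=L_q(\Omega,\mu)$ is $\|\cdot\|_q$, and $q'=q/(q-1)$. Vectors carry the Euclidean norm and matrices the operator norm. On $\Ob=\bR^d\times[0,\infty)$ we use the metric
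\[
\sd(z_1,z_2)=\max\{(2|t_1-t_2|)^{1/2},\,|x_1'-x_2'|,\,|y_1-y_2|\}.
\]
Its open balls are the cylinders $Q_r(z_0)=Q'_r(z_0')\times\{y\ge0:|y-y_0|<r\}$. Here $Q_r'(z_0')$ is the product of a time interval of length $r^2$ and a ball of radius $r$ in $\bR^{d-1}$. Up to a shift in time, these are the cylinders of \cite{BD}.

Let $V_q(\Omega_T)=\{u:u,Du\in L_q(\Omega_T,\mu)\}$ and $V_q=V_q(\Omega)$. We abbreviate
\[
\bD u=(Du,\sqrt\lambda u),\quad \bD'u=(D_{x'}u,0,\sqrt\lambda u),\quad
\bF=(F,f),\quad\bA=\operatorname{diag}(A,1).
\]
A function $u\in V_q(\Omega_T)$ is a \emph{weak solution} of \eqref{eq} if
\[
\int_{\Omega_T}(-u\varphi_t+\bA\bD u\cdot\bD\varphi)\,d\mu=\int_{\Omega_T}\bF\cdot\bD\varphi\,d\mu
\]
for all $\varphi\in C_0^\infty((-\infty,T)\times\overline{\bR^d_+})$. For $\mu=y^\alpha$, such a solution belongs to the space $\mathcal H^1_q(\Omega_T,\mu)$ of \cite{DP}. With adjoints taken with respect to $d\mu$, the problem reads
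\[
(P+\lambda)u=\bD^*\bF,\qquad\text{where }Pu=u_t+D^*(ADu).
\]

\subsection{Main theorems}
We call a measurable matrix $\bar A=\bar A(t,y)$ \emph{$\kappa$-simple} if it satisfies \eqref{ell} and
\[
\bar a_{dd}(t,y)=a(t)b(y)\quad\text{with}\quad\kappa\le a,b\le\kappa^{-1}.
\]

\begin{assumption}[$\gamma_0,R_0$]\label{ass}
For every finite $r\in(0,R_0]$ and every $(z_0',y_0)\in\Ob$ there is a $\kappa$-simple matrix $\bar A$ such that
\[
\fint_{Q_r(z_0',y)}|A-\bar A|\,d\mu\le\gamma_0\qquad\text{for }y=y_0\text{ and }y=y_0+r.
\]
\end{assumption}

A $\kappa$-simple matrix satisfies this with $\gamma_0=0$ and $R_0=\infty$. In \cite{DP}, $\bar A$ is the average of $A$ with respect to $z'$. That choice does not depend on $y_0$, so for it the second cylinder adds no restriction.

\begin{definition}
For $p>2$, let
\[
[\mu]_p=\sup\frac{1}{|I_-\cup I\cup I_+|}\Big(\int_I\mu\,dy\Big)^{1/p'}\Big(\int_I\mu^{1-p}\,dy\Big)^{1/p}.
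\]
The supremum is over all consecutive intervals $I_-,I,I_+\Subset\bR_+$ with $\mu(I_-)=\mu(I)=\mu(I_+)$, and $|\cdot|$ denotes length. For $1<p<2$, let $[\mu]_p=[\mu]_{p'}$.
\end{definition}

With $|I|$ in the denominator, this would be the Muckenhoupt $A_{p'}$ condition. The case $p=2$ of \eqref{est} needs no hypothesis on $\mu$ or on the oscillation of $A$, so we leave it out.

\begin{theorem}\label{main}
Let $\kappa\in(0,1)$, $p\in(1,\infty)\setminus\{2\}$, $K\ge1$, and $R_0\in(0,\infty]$. There are constants
\[
\gamma_0=\gamma_0(d,\kappa,p,K)>0\quad\text{and}\quad N=N(\kappa,p,K)
\]
with the following property. Suppose that $[\mu]_p\le K$ and that $A$ satisfies \eqref{ell} and Assumption \ref{ass} $(\gamma_0,R_0)$. Then for every $T\in(-\infty,\infty]$, every positive $\lambda\ge R_0^{-2}$, and all $F,f\in L_p(\Omega_T,\mu)$, problem \eqref{eq} has a unique weak solution $u\in V_p(\Omega_T)$, and \eqref{est} holds.
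\end{theorem}

We call $\mu$ \emph{unimodal} if it is nondecreasing on $(0,y_*)$ and nonincreasing on $(y_*,\infty)$ for some $y_*\in[0,\infty]$. Monotone and log-concave weights are unimodal.

\begin{corollary}\label{cor}
For every unimodal weight, the conclusion of Theorem \ref{main} holds with $\gamma_0=\gamma_0(d,\kappa,p)$ and $N=N(\kappa,p)$. In particular, this is the case for $\mu=x_d^\alpha$ with any $\alpha\in(-1,\infty)$.
\end{corollary}

\begin{remark}
Corollary \ref{cor} contains \cite[Theorem 2.2]{DP}. The entrywise bounds used there give \eqref{ell} with $\kappa/d$ in place of $\kappa$. Our two cylinders lie in one of the round half cylinders of \cite{DP}, of radius $3r$ and of comparable measure. Hence \cite[Assumption 2.1]{DP} with parameters $(\gamma,R_0)$ implies Assumption \ref{ass} $(C(d,\alpha)\gamma,R_0/3)$.
\end{remark}

For data in $L_2\cap L_p$, the solution in Theorem \ref{main} is the $V_2$ solution. The next theorem is therefore a converse to Theorem \ref{main}.

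\begin{theorem}\label{nec}
Let $p\in(1,\infty)\setminus\{2\}$, $T=\infty$, and let $A$ be the identity matrix. Suppose that \eqref{est} holds with a fixed $N$ for the $V_2$ solution of \eqref{eq}, for all $\lambda>0$ and all $F,f\in L_2\cap L_p$. Then $[\mu]_p\le K$ for some $K=K(p,N)$.
\end{theorem}

Our last result shows that the constants in \cite{BD} must depend on $\alpha$.

\begin{proposition}\label{sys}
Let $p\in(1,\infty)\setminus\{2\}$. There are $\lambda>0$ and a strongly elliptic system \eqref{eq} of two equations with constant $a_{ij}$ for which the best constant in \eqref{est}, with $T=\infty$ and $\mu=x_d^\alpha$, tends to infinity as $\alpha\to\infty$.
\end{proposition}

As a by-product, the proof also confirms the conjecture for $d=1$ stated after \cite[Corollary 2.3]{DP}; see Remark \ref{conj}.

In Sections \ref{sec3}--\ref{sec5} we assume that
\[
p>2\quad\text{and}\quad[\mu]_p\le K,
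\]
and we reach exponents below $2$ by duality. In those sections, $N$ denotes constants depending only on $\kappa,p,K$, while $C$ may also depend on $d$.

\section{Weighted inequalities and \texorpdfstring{$L_2$}{L2}-solutions}\label{sec3}

\subsection{The mass variable}
Set
\[
m=\mu((0,y))\in(0,m_\infty),\qquad m_\infty=\mu(\bR_+)\le\infty,\qquad w(m)=1/\mu(y).
\]
Then $dm=\mu\,dy$ and $dy=w\,dm$. We regard functions of $y$ also as functions of $m$, and $\cM_m$ denotes the uncentered maximal operator on $(0,m_\infty)$. Writing $cJ$ for the concentric dilate of an interval $J$, the condition $[\mu]_p\le K$ says exactly that
\begin{equation}\label{RH}
\Big(\fint_Jw^p\,dm\Big)^{1/p}\le3K\fint_{3J}w\,dm\qquad\text{whenever }3J\Subset(0,m_\infty).
\end{equation}
In particular, $\mu^{1-p}\in L_{1,\mathrm{loc}}(\bR_+)$. By Gehring's lemma in the form of Giaquinta and Modica \cite[Chapter V]{Gi}, there is $p_1=p_1(p,K)>p$ such that, for the same intervals,
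\begin{equation}\label{RH1}
\Big(\fint_Jw^{p_1}\,dm\Big)^{1/p_1}\le N\fint_{3J}w\,dm.
\end{equation}

\begin{lemma}\label{lem-w}
Let $J=(m_1,m_2)\Subset(0,m_\infty)$ and $\psi(m)=\operatorname{dist}(m,\bR\setminus J)$. Then
\begin{equation}\label{tent}
\Big(\fint_J(\psi w)^{p_1}\,dm\Big)^{1/p_1}\le N\Big(\int_J\psi w^2\,dm\Big)^{1/2}.
\end{equation}
Moreover, if $u$ is locally absolutely continuous on $\bR_+$ and $g=(\cM_m|u_y|^{p_1'})^{1/p_1'}$, then for all $y_1\ne y_2$
\begin{equation}\label{haj-y}
|u(y_1)-u(y_2)|\le N|y_1-y_2|\,(g(y_1)+g(y_2)).
\end{equation}
\end{lemma}

\begin{proof}
Cut $J$ at the points where $\psi=(2/3)^n|J|/2$, $n\ge0$, and call the resulting intervals $J_k$. The intervals $3J_k$ lie in $J$ and have bounded overlap. Also, $\psi\le3|J_k|$ on $J_k$ and $\psi\ge|J_k|$ on $3J_k$. By \eqref{RH1},
\[
\int_{J_k}(\psi w)^{p_1}\,dm\le N|J_k|\Big(|J_k|\int_{3J_k}w^2\,dm\Big)^{p_1/2}
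\le N|J_k|\Big(\int_J\psi w^2\,dm\Big)^{p_1/2}.
\]
Summing over $k$ gives \eqref{tent}.

Now let $m_1,m_2$ correspond to $y_1<y_2$. Each $J_k$ is at distance $2|J_k|$ from $m_1$ or $m_2$. Hence H\"older's inequality and \eqref{RH1} give
\[
\int_{J_k}|u_y|w\,dm\le N(g(y_1)+g(y_2))\int_{3J_k}w\,dm.
\]
Since $w\,dm=dy$, summing over $k$ gives \eqref{haj-y}.
\end{proof}

\subsection{\texorpdfstring{$L_2$}{L2}-solutions}

\begin{lemma}\label{lem-dense}
For $q\in[p',p]$, the space $V_q$ is complete and $C_0^\infty(\Ob)$ is dense in it. For $q=2$ this is true for every weight.
\end{lemma}

\begin{proof}
Since $\mu^{1-q'}\in L_{1,\mathrm{loc}}(\bR_+)$, convergence in $L_q$ implies local convergence in unweighted $L_1$. This gives completeness.

Let $u\in V_q$. After truncating, cutting off, and mollifying in $z'$, we may assume that $u$ has bounded support, that $u$ and $D_{x'}u$ are bounded, and that $D_{x'}u_y\in L_q$. As $\mu$ is integrable at $0$, the functions $u(z',\max\{y,\delta\})$ tend to $u$ in $V_q$ when $\delta\to0$. So we may also assume that $u_y$ is supported in $\{\delta\le y\le R\}$. Approximate $u_y$ in $L_q$, together with its $x'$-derivatives, by $\varphi_n\in C_0^\infty(\{\delta/2<y<2R\})$. By H\"older's inequality, $-\int_y^\infty\varphi_n(z',s)\,ds\to u$ in $V_q$.
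\end{proof}

By Lions's theorem, for every weight and every $\bF\in L_2$ there is a unique solution $u\in V_2$ of $(P+\lambda)u=\bD^*\bF$. It satisfies $u_t\in V_2^*$ and $\|\bD u\|_2\le\kappa^{-1}\|\bF\|_2$, and it vanishes for $t<t_0$ if $\bF$ does. By Plancherel's theorem, $|D_t|^{1/2}u\in L_2$. We set
\[
\cS_A\bF=\bD u,\qquad
\|\cS_A\|_q=\sup\{\|\cS_A\bF\|_q:\bF\in L_2\cap L_q,\ \|\bF\|_q\le1\}.
\]
The adjoint operator is $\cS_A^*\bG=\bD v$, where
\begin{equation}\label{adj}
-v_t+\bD^*(\bA^\top\bD v)=\bD^*\bG.
\end{equation}
Time reversal turns \eqref{adj} into \eqref{eq} with the matrix $A^\top(-t,x)$. This operation preserves \eqref{ell} and Assumption \ref{ass}. Product and chain rules in $t$ will be used for such solutions; they follow by mollification in $t$.

\begin{lemma}\label{lem-red}
\textup{(i)} Let $q\in[p',p]$ and $\|\cS_A\|_q\le N_1$. Then for every $T$ and every $\bF\in L_q(\Omega_T,\mu)$, problem \eqref{eq} has a unique solution in $V_q(\Omega_T)$, and
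$\|\bD u\|_{L_q(\Omega_T,\mu)}\le N_1\|\bF\|_{L_q(\Omega_T,\mu)}$.

\textup{(ii)} Let $\mathfrak A$ be the set of the matrices
\[
a_{dd}^{\,s}I\quad\text{and}\quad(1-s)a_{dd}I+sA,\qquad0\le s\le1.
\]
Suppose that $\|\cS_I\|_p<\infty$, and that $\|\cS_B\|_p\le N_1$ for every $B\in\mathfrak A$ with $\|\cS_B\|_p<\infty$. Then $\|\cS_A\|_p\le N_1$.
\end{lemma}

\begin{proof}
(i) To obtain a solution with the stated bound, extend $\bF$ by zero and approximate it by elements of $L_2\cap L_q$. Now let $u\in V_q(\Omega_T)$ be a solution with zero data. Given $k\in C_0^\infty(\Omega_T)$, let $v\in V_2$ solve \eqref{adj} with right-hand side $k$. Then $v\in V_{q'}$ by duality, and $v=0$ for $t>t_0$, for some $t_0<T$. By Lemma \ref{lem-dense}, we may test each equation with an even time mollification of the other solution. The terms with time derivatives cancel, and in the limit $\int uk\,d\mu=0$. Hence $u=0$.

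(ii) The set $\mathfrak A$ is a path from $I$ to $A$, continuous in $L_\infty$, of matrices satisfying \eqref{ell}. For $B_0,B_1\in\mathfrak A$ we have
$\cS_{B_1}=\cS_{B_0}+\cS_{B_0}(\mathbf B_0-\mathbf B_1)\cS_{B_1}$.
If $\|\cS_{B_0}\|_p\le N_1$ and $\|B_0-B_1\|_\infty<\min\{\kappa,1/N_1\}$, the resulting Neumann series converges in both $L_2$ and $L_p$. Thus $\|\cS_{B_1}\|_p$ is finite, and so at most $N_1$. Finitely many such steps lead from $I$ to $A$.
\end{proof}

The next lemma uses no property of $\mu$ and no regularity of $A$.

\begin{lemma}[Square function estimate]\label{lem-sq}
For $j$ in a finite set, let $\nu_j>0$ and $F^j,f^j\in L_2$. Let $u_j\in V_2$ solve $(P+\nu_j)u_j=D^*F^j+\sqrt{\nu_j}f^j$. Then
\[
\Big\|\Big(\sum_j\nu_ju_j^2\Big)^{1/2}\Big\|_p\le N(\kappa,p)\Big\|\Big(\sum_j(|F^j|^2+|f^j|^2)\Big)^{1/2}\Big\|_p.
\]
\end{lemma}

\begin{proof}
The operator $P$, with domain $\{u\in V_2:Pu\in L_2\}$, is m-accretive in $L_2$. Put $R_\nu=\nu(P+\nu)^{-1}$. Testing with $(R_\nu G-c)_+$ shows that $G\le c$ implies $R_\nu G\le c$ for every constant $c\ge0$. The same holds for the adjoint. Hence the operators $R_\nu$, and therefore $e^{-\sigma P}$, are positive contractions of $L_1$ and $L_\infty$. Each $R_\nu$ is an average of the Ces\`aro means of this semigroup. The maximal ergodic theorem \cite[Section VIII.7]{DS} thus gives
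\begin{equation}\label{erg}
\big\|\sup_jR_{\nu_j}|G|\big\|_{p'}\le N(p)\|G\|_{p'}.
\end{equation}

Let $g_j$ be bounded functions with bounded support, and let $(P+\nu_j)v_j=\sqrt{\nu_j}g_j$. By duality and time reversal, it suffices to prove that $\|E\|_{p'}\le N\|G\|_{p'}$, where
\[
E^2=\sum_j(|Dv_j|^2+\nu_jv_j^2),\qquad G=\Big(\sum_jg_j^2\Big)^{1/2}.
\]
Put $s=2-p'\in(0,1)$. Fix $j$ and omit it from the notation. For $\delta>0$, let $h=R_\nu G$, $H=h+\delta$, and $G_\delta=G+\delta$. The functions $v$ and $h$ are bounded, and $h\ge0$. We test the equation for $v$ with $2vH^{-s}$ and the equation $(P+\nu)h=\nu G$ with $-sv^2H^{-s-1}$, and add. The time derivatives combine into $\partial_t(v^2H^{-s})$, whose integral vanishes. With $\zeta=vDh/H$ and $\langle\xi,\eta\rangle=\frac12(A+A^\top)\xi\cdot\eta$, we obtain
\begin{multline*}
\int H^{-s}\big(2\langle Dv,Dv\rangle-4s\langle Dv,\zeta\rangle+s(s+1)\langle\zeta,\zeta\rangle\big)\,d\mu\\
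=\int H^{-s}\big(2\sqrt\nu\,gv-\nu v^2-\nu v^2(1-s+sG_\delta/H)\big)\,d\mu.
\end{multline*}
Minimizing in $\zeta$, we see that the bracket on the left is at least $\frac{2(1-s)}{1+s}\langle Dv,Dv\rangle$. On the right we use
\[
1-s+sG_\delta/H\ge(G_\delta/H)^s,\qquad
2\sqrt\nu\,gvH^{-s}-\nu v^2G_\delta^sH^{-2s}\le g^2G_\delta^{-s}.
\]
It follows that
\[
\int H^{-s}\big((1-s)\kappa|Dv|^2+\nu v^2\big)\,d\mu\le\int g^2G_\delta^{-s}\,d\mu.
\]
Let $h^*=\sup_jR_{\nu_j}G$. Summing over $j$ and letting $\delta\to0$, we get $\int E^2(h^*)^{-s}\,d\mu\le N\int G^{p'}\,d\mu$. By H\"older's inequality and \eqref{erg},
\[
\int E^{p'}\,d\mu\le\Big(\int E^2(h^*)^{-s}\,d\mu\Big)^{p'/2}\Big(\int(h^*)^{p'}\,d\mu\Big)^{s/2}\le N\int G^{p'}\,d\mu.\qedhere
\]
\end{proof}

\section{Equations with simple coefficients}\label{sec4}

This section proves the following special case of Theorem \ref{main}.

\begin{theorem}\label{thm-simple}
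If $A$ is $\kappa$-simple, then $\|\cS_A\|_p\le N(\kappa,p,K)$ for every $\lambda>0$.
\end{theorem}

\subsection{Tangential derivatives}
Let $\Lambda$ be one of the operators
\[
\Lambda_0=\lambda-\Delta_{x'},\qquad\Lambda_1=\lambda-\Delta_{x'}+|D_t|,
\]
which act only in $z'$. We use three published multiplier theorems, valid for $1<q<\infty$.
\begin{itemize}
\item[(a)] If $-B$ generates a symmetric semigroup that is contractive on all $L_r$, and $\varphi$ is bounded and holomorphic in the right half plane, then $\varphi(B)$ has norm at most $N(q)\sup|\varphi|$ on $L_q$ (Cowling \cite{Co}).
\item[(b)] The vector Riesz transform $D_{x'}(-\Delta_{x'})^{-1/2}$ has norm at most $N(q)$ on $L_q$ in every dimension (Stein \cite{St83}).
\item[(c)] If $e_1,e_2$ are characteristic exponents of symmetric L\'evy processes, then $e_1/(e_1+e_2)$ is an $L_q$ multiplier of norm at most $\max\{q,q'\}-1$ (Ba\~nuelos, Bielaszewski, and Bogdan \cite{BBB}).
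\end{itemize}
Recall also that a bounded operator on $L_q$ acts with the same norm on functions with values in a Euclidean space.

Statement (c) applies to positive multiples of the symbols of $|D_t|$ and $-\Delta_{x'}$. Its bound extends to the square root of the multiplier, because
\[
\Big(\frac{e_1}{e_1+e_2}\Big)^{1/2}=\frac1\pi\int_0^1\frac{e_1}{e_1+se_2}\,\frac{ds}{\sqrt{s(1-s)}}.
\]
Combining this with (b), and with (a) for $B=\Lambda-\lambda$, we get
\begin{equation}\label{riesz}
\|\bD'\Lambda^{-1/2}h\|_q+\big\||D_t|^{1/2}\Lambda_1^{-1/2}h\big\|_q\le N(q)\|h\|_q.
\end{equation}

For $j\in\bZ$ and $\beta\in\{1,\frac32,2,\frac52\}$, put
\[
\Pi_j^\beta=\varphi_\beta(4^{-j}\Lambda),\qquad\varphi_\beta(\zeta)=\zeta^\beta(1+\zeta)^{-3}.
\]
Thus $\Lambda^{1/2}\Pi_j^\beta=2^j\Pi_j^{\beta+1/2}$ for $\beta\le2$. For vector-valued $h\in L_2$,
\begin{equation}\label{LP}
N^{-1}\|h\|_p\le\Big\|\Big(\sum_j|\Pi_j^\beta h|^2\Big)^{1/2}\Big\|_p\le N\|h\|_p.
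\end{equation}
The upper bound follows from (a), applied to $\sum_j\pm\varphi_\beta(4^{-j}\zeta)$, and Khintchine's inequality. For the lower bound, let $\eta(\zeta)=c\int_\zeta^{4\zeta}s^2(1+s)^{-6}\,ds$, with $c$ chosen so that $\sum_j\eta(4^{-j}\zeta)=1$. The function $\eta/\varphi_\beta$ has power decay at $0$ and $\infty$. So it satisfies the upper bound in $L_{p'}$, and the lower bound follows by duality.

\begin{lemma}\label{lem-tan}
Let $A$ be independent of $x'$, and also of $t$ if $\Lambda=\Lambda_1$. Suppose that $u\in V_2$ satisfies
\[
(P+\lambda)u=\bD^*\bF+\Lambda^{1/2}k,\qquad\Lambda u=\bD^*\Psi+\Lambda^{1/2}k_1,
\]
where $\bF,\Psi,\Lambda^{1/2}k,\Lambda^{1/2}k_1\in L_2$. Then for every $\ep\in(0,1)$,
\[
\|\Lambda^{1/2}u\|_p\le N\ep\|\Psi\|_p+N\ep^{-2}\big(\|\bF\|_p+\|k\|_p+\|k_1\|_p\big).
\]
\end{lemma}

\begin{proof}
The operators $\Pi_j^\beta$ commute with $P$. Let $u_j=\Pi_j^2u$ and $\nu_j=\lambda+\ep^24^j$. Since $4^ju_j=\Pi_j^1\Lambda u$,
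\[
(P+\nu_j)u_j=\bD^*\big(\Pi_j^2\bF+\ep^2\Pi_j^1\Psi\big)+2^j\big(\Pi_j^{5/2}k+\ep^2\Pi_j^{3/2}k_1\big).
\]
We have $\sqrt{\nu_j}\ge\max\{\sqrt\lambda,\ep2^j\}$ and $2^ju_j=\Pi_j^{3/2}\Lambda^{1/2}u$. Lemma \ref{lem-sq} and \eqref{LP} therefore give
\[
\ep\|\Lambda^{1/2}u\|_p\le N\big(\|\bF\|_p+\ep^2\|\Psi\|_p+\ep^{-1}\|k\|_p+\ep\|k_1\|_p\big).\qedhere
\]
\end{proof}

\subsection{The normal derivative}

\begin{lemma}\label{lem-1d}
Let $\kappa\le b(y)\le\kappa^{-1}$. For $j\in\bZ$, let $r_j>0$, $u_j\in W^1_2(\bR_+,\mu)$, and $f_j,X_j\in L_2(\bR_+,\mu)$. Suppose that $U_j=bu_j'-f_j$ satisfies
\begin{equation}\label{ode}
\int_{\bR_+}U_j\zeta'\,d\mu=-r_j^{-1}\int_{\bR_+}X_j\zeta\,d\mu\qquad\text{for all }\zeta\in W^1_2(\bR_+,\mu).
\end{equation}
Then, with $H_j=|f_j|+|X_j|+|u_j|/r_j$,
\[
\Big\|\Big(\sum_jU_j^2\Big)^{1/2}\Big\|_{L_p(\bR_+,\mu)}\le N\Big\|\Big(\sum_jH_j^2\Big)^{1/2}\Big\|_{L_p(\bR_+,\mu)}.
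\]
\end{lemma}

\begin{proof}
We work in the mass variable and omit $j$ for the moment. Put $W=\mu U$. Then
\begin{equation}\label{ode-m}
W_m=X/r,\qquad u_m=(w^2W+wf)/b.
\end{equation}
Taking $\zeta=1$ near an endpoint in \eqref{ode}, we see that $W$ tends to zero at $m=0$, and also at $m_\infty$ if $m_\infty<\infty$.

Fix $m_0\in(0,m_\infty)$. Put $\ell_*=\min\{m_0,m_\infty-m_0\}$ and $\psi_\ell(m)=(\ell-|m-m_0|)_+$. Let $\ell$ be the largest number in $(0,\ell_*/2]$ with $\int\psi_\ell w^2\,dm\le r^2$. Write $\psi=\psi_\ell$ and $J=(m_0-\ell,m_0+\ell)$. By \eqref{tent},
\begin{equation}\label{tent2}
\Big(\fint_J(\psi w)^{p_1}\,dm\Big)^{1/p_1}\le Nr.
\end{equation}
We claim that
\begin{equation}\label{supW}
\sup_J|W|\le N\frac\ell r\inf_Jg,\qquad\text{where }g=(\cM_mH^{p'})^{1/p'}.
\end{equation}
If $\ell=\ell_*/2$, then $W$ vanishes at an endpoint of $2J$, and \eqref{supW} follows from the first equation in \eqref{ode-m}. Otherwise $\int\psi w^2\,dm=r^2$. In that case we multiply the second equation by $\psi$ and integrate by parts. Since $W$ is continuous, \eqref{tent2} gives
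\[
\kappa r^2\inf_J|W|\le\int_J|u|\,dm+\kappa^{-1}\int_J\psi w|f|\,dm\le N\ell r\inf_Jg.
\]
The oscillation of $W$ on $J$ is at most $r^{-1}\int_J|X|\,dm$, so \eqref{supW} follows again.

On $\frac12J$ we have $\psi\ge\ell/2$, and hence $|U|=w|W|\le Nr^{-1}\psi w\inf_Jg$. Let $\phi\ge0$ and $s=(p_1/2)'$. By H\"older's inequality and \eqref{tent2},
\[
\int_{\frac12J}U^2\phi\,dm\le N|J|\big(\inf_Jg\big)^2\Big(\fint_J\phi^s\,dm\Big)^{1/s}
\le N\int_{\frac12J}g^2(\cM_m\phi^s)^{1/s}\,dm.
\]
Every compact subset of $(0,m_\infty)$ can be covered by finitely many of the intervals $\frac12J$, with overlap at most two. Restoring $j$ and summing, we get
\[
\int\sum_jU_j^2\,\phi\,dm\le N\int\sum_jg_j^2\,(\cM_m\phi^s)^{1/s}\,dm.
\]
Take the supremum over $\phi$ in the unit ball of $L_{(p/2)'}$. Since $s<(p/2)'$, the maximal theorem bounds the $L_p$ norm of $(\sum U_j^2)^{1/2}$ by $N$ times that of $(\sum g_j^2)^{1/2}$. The Fefferman--Stein vector-valued maximal inequality in $L_{p/p'}(\ell_{2/p'})$ finishes the proof.
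\end{proof}

\begin{proposition}\label{prop-model}
Let $A=\operatorname{diag}(1,\dots,1,b(y))$ with $\kappa\le b\le\kappa^{-1}$, and let $\Lambda=\Lambda_1$. If $\bF,k,\Lambda^{1/2}k\in L_2\cap L_p$ and $u\in V_2$ solves $(P+\lambda)u=\bD^*\bF+\Lambda^{1/2}k$, then
\begin{equation}\label{model}
\|\bD u\|_p+\|\Lambda^{1/2}u\|_p\le N(\|\bF\|_p+\|k\|_p).
\end{equation}
If instead $k=0$, $q\in[p',p]$, and $\bF\in L_2\cap L_q$, then
\begin{equation}\label{half}
\big\||D_t|^{1/2}u\big\|_q\le N\|\bF\|_q.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem-sq}, $u\in L_p$. The operator $(1+\delta\Lambda)^{-1}$ commutes with the equation and is a contraction of $L_p$. Moreover, $\Lambda^{1/2}(1+\delta\Lambda)^{-1}$ is bounded on $L_p$ by (a). Applying $(1+\delta\Lambda)^{-1}$ and letting $\delta\to0$ at the end, we may assume that $Y=\Lambda^{1/2}u\in L_p$. Put
\[
U=bu_y-F_d,\qquad X=\Lambda^{-1/2}\big(u_t+(\bD')^*(\bD'u-\bF)\big)-k\in L_2.
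\]
We have $|D_t|=\mathcal H\partial_t$, where $\mathcal H$ is the Hilbert transform in $t$. So \eqref{riesz} and its dual give
\[
\|\bD'u\|_p+\|X\|_p\le N(\|Y\|_p+\|\bF\|_p+\|k\|_p).
\]
Testing the equation with $\Pi_j^2\varphi$, where $\varphi\in V_2$, we find
\[
\int(\Pi_j^2U)\varphi_y\,d\mu=-2^j\int(\Pi_j^{5/2}X)\varphi\,d\mu.
\]
Take $\varphi=\xi(z')\zeta(y)$, with $\zeta$ in a countable dense subset of $W^1_2(\bR_+,\mu)$. Then for almost every $z'$, Lemma \ref{lem-1d} applies with
\[
r_j=2^{-j},\quad u_j=\Pi_j^2u=r_j\Pi_j^{3/2}Y,\quad f_j=\Pi_j^2F_d,\quad X_j=\Pi_j^{5/2}X.
\]
We integrate the $p$th power of its conclusion in $z'$ and use \eqref{LP}. This bounds $\|U\|_p$, and therefore
\begin{equation}\label{normal}
\|\bD u\|_p\le N(\|Y\|_p+\|\bF\|_p+\|k\|_p)<\infty.
\end{equation}
On the other hand, the equation gives
\[
\Lambda u=\bD^*\big(\bD'u+\mathcal H(\bF-\bA\bD u)\big)+\Lambda^{1/2}\mathcal Hk.
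\]
By Lemma \ref{lem-tan}, $\|Y\|_p\le N\ep\|\bD u\|_p+N\ep^{-2}(\|\bF\|_p+\|k\|_p)$. For small $\ep$, this and \eqref{normal} prove \eqref{model}.

Now let $(P+\lambda)u=\bD^*\bF$. For $k\in C_0^\infty(\Omega)$, let $v$ solve \eqref{adj} with right-hand side $\Lambda^{1/2}k$. Then $\int k\Lambda^{1/2}u\,d\mu=\int\bF\cdot\bD v\,d\mu$. Applying \eqref{model} to $v$, we get $\|\Lambda^{1/2}u\|_{p'}\le N\|\bF\|_{p'}$. In view of \eqref{riesz} and \eqref{model}, this proves \eqref{half} for $q=p'$ and $q=p$. The other exponents follow by interpolation.
\end{proof}

\subsection{Proof of Theorem \ref{thm-simple}}
The matrices in Lemma \ref{lem-red}(ii) are $\kappa$-simple, and $\|\cS_I\|_p<\infty$ by Proposition \ref{prop-model}. So it suffices to estimate a solution $u\in V_2\cap V_p$ with $\bF\in L_2\cap L_p$.

Apply Lemma \ref{lem-tan} with $\Lambda=\Lambda_0$, $\Psi=\bD'u$, and $k=k_1=0$. By \eqref{riesz}, $\|\bD'u\|_p\le N\ep\|\bD'u\|_p+N\ep^{-2}\|\bF\|_p$. Hence
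\begin{equation}\label{tang}
\|\bD'u\|_p\le N\|\bF\|_p.
\end{equation}
Write $a_{dd}=a(t)b(y)$. For $\Gamma\ge1$, use the variables $\tilde t=\int_0^ta(s)\,ds$ and $\tilde x'=x'/\Gamma$. In these variables $u$ solves \eqref{eq} with the matrix $\operatorname{diag}(1,\dots,1,b)$ and the data
\begin{gather*}
\tilde F_i=\Gamma D_iu-\frac{a_{ij}D_ju-F_i}{\Gamma a}\quad(i<d),\qquad
\tilde F_d=\frac1a\Big(F_d-\sum_{j<d}a_{dj}D_ju\Big),\\
\tilde f=\frac fa+\Big(1-\frac1a\Big)\sqrt\lambda\,u,
\end{gather*}
where $D_j$ still refers to the old variables. The Jacobian is $a\Gamma^{1-d}$, and the factor $\Gamma^{1-d}$ cancels from the two sides of \eqref{model}. Thus
\[
\|u_y\|_p\le N\big(\|\bF\|_p+\Gamma\|\bD'u\|_p+\Gamma^{-1}\|u_y\|_p\big),
\]
with $N$ independent of $\Gamma$. We take $\Gamma=2N+1$ and use \eqref{tang}. \qed

\section{Equations with partially VMO coefficients}\label{sec5}

\subsection{A pointwise inequality and truncation}

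\begin{lemma}\label{lem-haj}
Let $q\in[p',p]$ and $u\in V_2\cap V_q$. Suppose that $u_t=\bD^*\Phi$ with $\Phi\in L_2\cap L_q$. Then there is a lower semicontinuous $h:\Ob\to[0,\infty]$ such that
\[
|\bD u|+|\Phi|\le h\ \text{ a.e.},\qquad\|h\|_q\le C(\|\bD u\|_q+\|\Phi\|_q),
\]
and, for a suitable representative of $u$ and all $z_1\ne z_2$ in $\Ob$,
\begin{equation}\label{haj}
\sqrt\lambda|u(z_1)|\le h(z_1),\qquad|u(z_1)-u(z_2)|\le\sd(z_1,z_2)\,(h(z_1)+h(z_2)).
\end{equation}
\end{lemma}

\begin{proof}
The function $u$ solves \eqref{eq} with $A=I$ and data $\Phi+\bD u$. By \eqref{half}, $Y=|D_t|^{1/2}u$ satisfies $\|Y\|_q\le N(\|\bD u\|_q+\|\Phi\|_q)$. Let $\cM_t$ and $\cM_{x'}$ be the uncentered maximal operators in $t$ and $x'$. For almost every $(t_1,t_2,x)$,
\[
u(t_1,x)-u(t_2,x)=c\int_\bR\big(|t_1-s|^{-1/2}-|t_2-s|^{-1/2}\big)Y(s,x)\,ds.
\]
For an interval $\cT$, the average over $t_1,t_2\in\cT$ of the modulus of this kernel is at most $C|\cT|^{-1/2}(1+\operatorname{dist}(s,\cT)/|\cT|)^{-3/2}$. So the mean oscillation of $u(\cdot,x)$ on $\cT$ is at most $C|\cT|^{1/2}\inf_\cT\cM_tY(\cdot,x)$. We telescope this bound over shrinking intervals, and do the same with the Poincar\'e inequality in $x'$. For almost every $z$ and every cylinder $Q'_r\ni z'$, this gives
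\begin{equation}\label{haj-t}
\Big|u(z)-\fint_{Q'_r}u(\cdot,y)\Big|\le Cr\,\big(\cM_tY+\cM_t\cM_{x'}|D_{x'}u|\big)(z).
\end{equation}

Take a representative of $u$ that is locally absolutely continuous in $y$ for almost every $z'$, and let $g$ be as in \eqref{haj-y}. Given $z_1,z_2$, choose $Q_r'\ni z_1',z_2'$ with $r=2\sd(z_1,z_2)$. Apply \eqref{haj-t} at $z_1$ and $z_2$, and average \eqref{haj-y} over $Q_r'$. This proves \eqref{haj} for points outside a null set, with
\[
h_0=|\bD u|+|\Phi|+C\cM_tY+C\cM_t\cM_{x'}(|D_{x'}u|+g)
\]
in place of $h$. Since $q\ge p'>p_1'$, the norm $\|h_0\|_q$ has the required bound. Set $u=0$ and $h_0=\infty$ on the exceptional set. By the Vitali--Carath\'eodory theorem, $h_0$ has a lower semicontinuous majorant $h$ with at most twice its norm. (If $u=0$ and $\Phi=0$, take $h=0$.)
\end{proof}

Let $O\subsetneq\Ob$ be relatively open, and put
\[
\delta_O(z)=\sd(z,\Ob\setminus O),\qquad\rho=\min\{\delta_O,\lambda^{-1/2}\}.
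\]
We use a Whitney covering of $O$, whose construction does not involve $\mu$. It consists of cylinders $Q_{r_l}(z_l)$ with $r_l=\delta_O(z_l)/10$, such that the doubles $Q_{2r_l}(z_l)$ are locally finite in $O$ and have overlap at most $C$. There is a smooth partition of unity $\{\zeta_l\}$ on $O$, subordinate to the doubles, with $r_l|D\zeta_l|+r_l^2|\partial_t\zeta_l|\le C$. For $h\ge0$ and $z\in O$, set
\[
h^\flat(z)=\inf\{h(\hat z):\hat z\in Q_{20\delta_O(z)}(z)\}\le h(z).
\]

\begin{lemma}[Truncation]\label{lem-trunc}
Let $u,h,q$ be as in Lemma \ref{lem-haj}.

\textup{(i)} There is a smooth function $\tilde u$ on $O$ such that
\[
|\bD\tilde u|+\rho|\tilde u_t|\le Ch^\flat,\qquad|u-\tilde u|\le C\rho h\qquad\text{in }O.
\]

\textup{(ii)} Suppose that $E\subset O$ satisfies $\mu(E\cap Q)\le\sigma\mu(Q)$ for every cylinder $Q$ that meets $\Ob\setminus O$. Then $\|h^\flat\chi_E\|_q\le C\sigma^{1/q}\|h\|_q$.
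\end{lemma}

\begin{proof}
(i) Let $\hat z_l$ minimize $h$ on the closure of $Q_{250r_l}(z_l)$, and put $\tilde u=\sum_l\zeta_lu(\hat z_l)$. If $z\in Q_{2r_l}(z_l)$, then $8r_l\le\delta_O(z)\le12r_l$, and so $h(\hat z_l)\le h^\flat(z)$. If $z$ also lies in $Q_{2r_n}(z_n)$, then \eqref{haj} gives
\begin{gather*}
\sqrt\lambda|u(\hat z_l)|\le h^\flat(z),\qquad|u(\hat z_l)-u(\hat z_n)|\le C\delta_O(z)h^\flat(z),\\
|u(z)-u(\hat z_l)|\le\min\{C\delta_O(z),2\lambda^{-1/2}\}\,h(z).
\end{gather*}
The assertion follows, because $\sum_l\zeta_l=1$.

(ii) For $s>0$, the set $O'=\{h>s\}$ is open and has finite measure. Take a Whitney covering $\{Q_{r_l}(z_l)\}$ of $O'$. If $z\in O$ and $h^\flat(z)>s$, then $z\in O'$ and $\delta_{O'}(z)\ge20\delta_O(z)$. Choose $l$ with $z\in Q_{r_l}(z_l)$. Then $\delta_{O'}(z)\le11r_l$, so $\delta_O(z)<r_l$, and $Q_{2r_l}(z_l)$ meets $\Ob\setminus O$. Summing over all such $l$, we get
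\[
\mu(E\cap\{h^\flat>s\})\le\sigma\sum_l\mu(Q_{2r_l}(z_l))\le C\sigma\mu(\{h>s\}).
\]
It remains to multiply by $s^{q-1}$ and integrate.
\end{proof}

\subsection{Freezing the coefficients}
A cylinder containing a given set may have far larger measure than the set itself. We therefore build the frozen matrix from smaller cylinders.

\begin{lemma}\label{lem-freeze}
Suppose that Assumption \ref{ass} $(\gamma_0,R_0)$ holds, and let $r\le R_0$ and $\Gamma\ge1$. Let $S\subset\Ob$ be compact with $\sd$-diameter at most $\Gamma r$, and put $S^*=\{z:\sd(z,S)\le2r\}$. Then there is a $\kappa^5$-simple matrix $\bar A$ such that
\[
\int_S|A-\bar A|\,d\mu\le C(d,\kappa,\Gamma)\,\gamma_0\,\mu(S^*).
\]
\end{lemma}

\begin{proof}
Tile the time axis by intervals of length $r^2/2$, and tile $\bR^{d-1}$ by cubes of diameter $r$. Cover $[0,\infty)$ by the intervals $\{y\ge0:|y-nr|<r\}$, $n\ge0$. Call a product of three such factors a \emph{box}. Boxes that meet $S$ lie in $S^*$, and almost every point lies in at most two boxes. The normalized measure $\mu$ on a box is a product of probability measures on its factors.

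Put $\ell=\log a_{dd}$. For $z,\hat z\in\Ob$, consider the differences
\begin{align*}
\Delta_1&=A(t,x',y)-A(t,\hat x',y),\\
\Delta_2&=\ell(t,\hat x',y)-\ell(\hat t,\hat x',y)-\ell(t,\hat x',\hat y)+\ell(\hat t,\hat x',\hat y).
\end{align*}
We claim that for any boxes $B,\hat B$ meeting $S$,
\begin{equation}\label{chain}
\fint_B\fint_{\hat B}(|\Delta_1|+|\Delta_2|)\,d\mu(\hat z)\,d\mu(z)\le C(d,\kappa,\Gamma)\gamma_0.
\end{equation}
Consider first any two boxes whose corresponding factors are equal or adjacent. Every box formed from their factors lies, up to a null set, in one of the two cylinders of Assumption \ref{ass}, for a single choice of $(z_0',y_0)$. It occupies a fraction at least $c(d)$ of the measure of that cylinder. Since $\Delta_1$ and $\Delta_2$ vanish for simple matrices, \eqref{chain} holds for such pairs.

In general, join the corresponding factors of $B$ and $\hat B$ by chains of at most $C(d,\Gamma)$ adjacent factors, and insert a new variable in each intermediate factor. Then $\Delta_1$ becomes a telescoping sum, and $\Delta_2$ a double telescoping sum, of differences of the kind just treated. Averaging over all the variables proves \eqref{chain}.

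Fix one box $\hat B$ meeting $S$. With all averages taken over $\hat z\in\hat B$, define
\begin{gather*}
A^\circ(t,y)=\fint A(t,\hat x',y),\qquad\log b(y)=\fint\ell(\hat t,\hat x',y),\\
\log a(t)=\fint\big(\ell(t,\hat x',\hat y)-\ell(\hat z)\big).
\end{gather*}
By \eqref{chain}, $\fint_B(|A-A^\circ|+|a_{dd}-ab|)\,d\mu\le C(d,\kappa,\Gamma)\gamma_0$ for every box $B$ meeting $S$. Since $\kappa^2\le a\le\kappa^{-2}$ and $\kappa\le b\le\kappa^{-1}$, the matrix $\bar A=(ab/a^\circ_{dd})A^\circ$ is $\kappa^5$-simple. It satisfies $|A-\bar A|\le N(|A-A^\circ|+|a_{dd}-ab|)$. Summing over the boxes completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Lemma \ref{lem-red}(i), duality, and time reversal, it suffices to prove that $\|\cS_A\|_p\le N$ for $p>2$. The matrices in Lemma \ref{lem-red}(ii) satisfy Assumption \ref{ass} $(\gamma_0/\kappa,R_0)$. After replacing $\gamma_0$ by $\kappa\gamma_0$ at the end, it is therefore enough to estimate a solution $u\in V_2\cap V_p$ with $\bF\in L_2\cap L_p$. We may assume that $\|\bF\|_p\le\|\bD u\|_p$.

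By Theorem \ref{thm-simple} and interpolation, there is $N_0=N_0(\kappa,p,K)\ge1$ such that $\|\cS_{\bar A}\|_q\le N_0$ for all $q\in[2,p]$ and all $\kappa^5$-simple $\bar A$. We shall prove that
\begin{equation}\label{goal}
\|\bD u\|_p\le8N_0\|\bF\|_p.
\end{equation}
The parameters $\ep\in(0,1)$, $q\in[2,p)$, and $L\ge1$ will be chosen in this order, and then $\gamma_0=L^{-p}$. Below, $C$ is independent of all three, and $C_\ep$ may depend on $\ep$ but not on $q$ or $L$.

Put $\Phi=\bF-\bA\bD u$, so that $u_t=\bD^*\Phi$. Let $h_u$ be the function given by Lemma \ref{lem-haj} with exponent $p$, and let
\[
g(z)=\sup_{Q\ni z}\fint_Qh_u\,d\mu,
\]
where $Q$ runs over all cylinders. Then $g$ is lower semicontinuous. Since $h_u$ is lower semicontinuous, $g\ge h_u$ everywhere. As $g\le\cM_t\cM_{x'}\cM_mh_u$ almost everywhere,
\begin{equation}\label{gnorm}
\|g\|_p\le C_1\|\bD u\|_p,\qquad C_1=C_1(d,\kappa,p,K).
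\end{equation}
Fix $\tau>0$, and let $O=O_\tau=\{g>\tau\}$. This is an open set of finite measure.

\medskip\noindent
\emph{Step 1: a slowly varying partition of unity.}
The smooth function $\hat\rho=\sum_l\zeta_l\rho(z_l)$ satisfies $\rho/2\le\hat\rho\le2\rho$ and $|D\hat\rho|+\rho|\hat\rho_t|\le C$ in $O$. Take a nonnegative $\eta\in C_0^\infty((-1,1))$ with $\sum_{k\in\bZ}\eta(\cdot-k)^q=1$ and $|\eta'|\le C$. For $i=(k,n_0,\dots,n_d)\in\bZ^{d+2}$, define on $O$
\[
\phi_i=\eta(\ep\log\hat\rho-k)\,\eta\Big(\frac t{\varrho_k^2}-n_0\Big)\prod_{j=1}^d\eta\Big(\frac{x_j}{\varrho_k}-n_j\Big),
\qquad\varrho_k=\ep^{-1}e^{(k+1)/\ep}.
\]
The supports $S_i$ are compact subsets of $O$ with overlap at most $C$. On $S_i$ we have $e^{(k-1)/\ep}\le\hat\rho\le\ep\varrho_k$. Hence
\begin{equation}\label{cut}
\sum_i\phi_i^q=1\ \text{ in }O,\qquad\rho|D\phi_i|+\rho^2|\partial_t\phi_i|\le C\ep.
\end{equation}

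If $S_i\ne\emptyset$, put $r=e^{(k-1)/\ep}/8$. Then $4r\le\rho\le\lambda^{-1/2}\le R_0$ on $S_i$, and $S_i$ has diameter at most $C_\ep r$. Lemma \ref{lem-freeze} gives a $\kappa^5$-simple matrix $\bar A_i$ with
\begin{equation}\label{osc}
\int_{S_i}|A-\bar A_i|\,d\mu\le C_\ep\gamma_0\mu(S_i^*).
\end{equation}
Since $\rho$ is $1$-Lipschitz, its value at any point of $S_i^*$ is within a factor of two of one of its values on $S_i$. So $S_i^*\subset O$. Moreover, a point of $S_i^*$ determines $k$, and then $n_0,\dots,n_d$, up to $C$ choices. Consequently,
\begin{equation}\label{over}
\sum_i\mu(S_i^*)\le C\mu(O).
\end{equation}

\medskip\noindent
\emph{Step 2: a local estimate.}
Fix $i$ and omit it from the notation. We claim that
\begin{equation}\label{local}
\begin{split}
\|\phi\bD u\|_q&\le N_0\|\phi\bF\|_q+N_0\|\phi(A-\bar A)Du\|_q\\
&\quad+C\ep\|g\chi_S\|_q+C\ep^{-2}\tau\mu(S)^{1/q}.
\end{split}
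\end{equation}
Let $\bG\in L_2\cap L_{q'}$ with $\|\bG\|_{q'}=1$, and let $v$ solve \eqref{adj} with $\bar A$ in place of $A$. Then $\|\bD v\|_{q'}\le N_0$, and $v_t=\bD^*\Psi$ with $\Psi=\bar\bA^\top\bD v-\bG$. Lemma \ref{lem-haj}, with exponent $q'$, gives a function $h_v$ with $\|h_v\|_{q'}\le C$.

Apply Lemma \ref{lem-trunc}(i) on $O$ to both $u$ and $v$, and put $u^\circ=u-\tilde u$ and $v^\circ=v-\tilde v$. Note that $h_u^\flat\le\tau$, because $h_u\le g\le\tau$ outside $O$. Expanding $\int\partial_t(\phi u^\circ v^\circ)\,d\mu=0$, we get
\[
\int\big(\Phi\cdot\bD(\phi v^\circ)+\Psi\cdot\bD(\phi u^\circ)\big)\,d\mu
=\int\big(\phi\tilde u_tv^\circ+\phi\tilde v_tu^\circ-\phi_tu^\circ v^\circ\big)\,d\mu.
\]
Here $\bD(\phi u^\circ)=\phi\bD u-\phi\bD\tilde u+(u^\circ D\phi,0)$, and likewise for $v$. So Lemma \ref{lem-trunc}(i) and \eqref{cut} yield
\begin{equation}\label{null}
\Big|\int\phi\,(\Phi\cdot\bD v+\Psi\cdot\bD u)\,d\mu\Big|
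\le C\int_S\big(\tau h_v+\ep h_uh_v+h_uh_v^\flat\big)\,d\mu.
\end{equation}

Let $E=\{h_u>\ep^{-2}\tau\}\subset O$. If a cylinder $Q$ meets $\Ob\setminus O$, then $\fint_Qh_u\,d\mu\le\tau$, and so $\mu(E\cap Q)\le\ep^2\mu(Q)$. By Lemma \ref{lem-trunc}(ii), $\|h_v^\flat\chi_E\|_{q'}\le C\ep^{2/q'}\le C\ep$. Outside $E$ we have $h_uh_v^\flat\le\ep^{-2}\tau h_v$. Thus the right-hand side of \eqref{null} is at most
\[
C\ep\|g\chi_S\|_q+C\ep^{-2}\tau\mu(S)^{1/q}.
\]
On the left-hand side,
\[
\Phi\cdot\bD v+\Psi\cdot\bD u=\bF\cdot\bD v+(\bar A-A)Du\cdot Dv-\bG\cdot\bD u.
\]
Taking the supremum over $\bG$ proves \eqref{local}.

\medskip\noindent
\emph{Step 3: integration over the levels.}
We split $S_i$ according to whether $g>L\tau$. Since $|Du|\le g$ and $\gamma_0L^q\le1$, \eqref{osc} gives
\[
\|\phi_i(A-\bar A_i)Du\|_q^q\le C\int_{S_i\cap O_{L\tau}}g^q\,d\mu+C_\ep\tau^q\mu(S_i^*).
\]
Raise \eqref{local} to the power $q$ and sum over $i$. By \eqref{cut} and \eqref{over},
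\begin{align*}
\int_{O_\tau}|\bD u|^q\,d\mu&\le(4N_0)^q\int_{O_\tau}|\bF|^q\,d\mu+C\ep\int_{O_\tau}g^q\,d\mu\\
&\quad+C\int_{O_{L\tau}}g^q\,d\mu+C_\ep\tau^q\mu(O_\tau).
\end{align*}
Put $\theta=p-q$, multiply by $\theta\tau^{\theta-1}$, and integrate over $\tau>0$. The left-hand side becomes $\int|\bD u|^qg^\theta\,d\mu\ge\|\bD u\|_p^p$. With H\"older's inequality, we obtain
\[
\|\bD u\|_p^p\le(4N_0)^q\|\bF\|_p^q\|g\|_p^\theta+\big(C\ep+CL^{-\theta}+C_\ep\theta\big)\|g\|_p^p.
\]
Recall \eqref{gnorm}. First choose $\ep$ with $C\ep C_1^p\le1/6$. Next choose $\theta\in(0,p-2]$ with $C_\ep\theta C_1^p\le1/6$ and $C_1^\theta\le2$. Finally choose $L$ with $CL^{-\theta}C_1^p\le1/6$. These choices depend only on $d,\kappa,p,K$. They give $\|\bD u\|_p^q\le4(4N_0)^q\|\bF\|_p^q$, which implies \eqref{goal} because $q\ge2$. \qed

\subsection{Proof of Corollary \ref{cor}}
Let $I_-,I,I_+$ be as in the definition of $[\mu]_p$, and let $y\in I$. If $y<y_*$, then $\mu(I)=\mu(I_-)\le\mu(y)|I_-|$. If $y>y_*$, then $\mu(I)=\mu(I_+)\le\mu(y)|I_+|$. So $1/\mu\le|I_-\cup I\cup I_+|/\mu(I)$ almost everywhere on $I$. This gives $[\mu]_p\le1$ for every $p$, and Theorem \ref{main} applies with $K=1$. \qed

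\begin{remark}\label{conj}
Let $\mu=y^\alpha$, $d\ge1$, $n=d+2+\alpha_+$, and $Q=Q_3(0)$. Then $\mu(Q_r(z)\cap Q)\ge cr^n$ for $z\in Q$ and $r\le6$, and Lemma \ref{lem-haj} holds for every $q\in(1,\infty)$. Haj\l asz's embedding theorem \cite[Theorem 6]{Ha} turns \eqref{haj} into
\[
\|u\|_{L_{q^*}(Q,\mu)}\le C(d,\alpha,q,q^*)\big(\|u\|_q+\|\bD u\|_q+\|\Phi\|_q\big)
\]
whenever $n/q\le1+n/q^*$, with strict inequality if $q^*=\infty$. In the proof of \cite[Corollary 2.3]{DP}, the stronger restriction on the exponents for $d=1$ serves only to obtain this bound for the solution of the adjoint problem. That restriction can therefore be removed, as Dong and Phan conjectured.
\end{remark}

\section{Optimality of the hypotheses}\label{sec6}

\subsection{Proof of Theorem \ref{nec}}
By duality, we may assume that $p>2$. In this proof $N_1$ denotes constants depending only on $p$ and $N$, and norms are taken in $L_p(\bR_+,\mu)=L_p((0,m_\infty))$.

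Let $W$ be a Lipschitz function with compact support in $(0,m_\infty)$. Let $u$ be a primitive of $w^2W$ in the variable $m$ whose support has finite measure. Then $u_y=wW$, $u\in W^1_2(\bR_+,\mu)$, and $\mu^{-1}(\mu u_y)_y=W_m$. For a nonzero $\xi\in C_0^\infty(\bR^d)$, the function $\xi(\ep z')u(y)$ is the $V_2$ solution of \eqref{eq} with $F=0$ and
\[
\sqrt\lambda f=\xi(\ep z')(\lambda u-W_m)+(\ep\xi_t-\ep^2\Delta_{x'}\xi)(\ep z')\,u.
\]
Apply \eqref{est}, let $\ep\to0$, and optimize in $\lambda$. The result is
\begin{equation}\label{GN}
\|wW\|_p^2\le4N^2\|u\|_p\|W_m\|_p.
\end{equation}

Fix $m_0$, and let $\ell_*$ and $\psi_\ell$ be as in the proof of Lemma \ref{lem-1d}. Put $s(\ell)=\ell^{-1}\int\psi_\ell w^2\,dm$ for $0<\ell<\ell_*$, and define $\Gamma>4$ by $\Gamma^{1-2/p}=4$. Given $\ell_0\in(0,\ell_*)$, let $\ell$ be the first of the numbers $\ell_0,\Gamma\ell_0,\Gamma^2\ell_0,\dots$ for which
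\[
\Gamma\ell\ge\ell_*\qquad\text{or}\qquad s(\Gamma\ell)\ge4s(\ell).
\]
It exists because $\ell_*<\infty$. Moreover, $\ell<\ell_*$ and
\begin{equation}\label{stop}
s(\ell)\ell^{2/p-1}\le s(\ell_0)\ell_0^{2/p-1}.
\end{equation}

\noindent\textbf{Case I:} $\Gamma\ell\ge\ell_*$. Take $W=\psi_\ell$. Choose an endpoint of $(0,m_\infty)$ nearest to $m_0$, and let $u$ vanish on the opposite side of the support of $W$.

\noindent\textbf{Case II:} $\Gamma\ell<\ell_*$ and $s(\Gamma\ell)\ge4s(\ell)$. Take
\[
W=\psi_\ell-\frac{s(\ell)}{\Gamma s(\Gamma\ell)}\,\psi_{\Gamma\ell}.
\]
Then $\int w^2W\,dm=0$, so we can let $u$ vanish for $|m-m_0|\ge\Gamma\ell$.

In both cases, $W\ge\ell/4$ on $J=(m_0-\ell_0/2,m_0+\ell_0/2)$, $|W_m|\le2$, and $|u|\le2\ell s(\ell)$. The supports of $u$ and $W$ have measure at most $2\Gamma\ell$. By \eqref{GN} and \eqref{stop},
\[
\|w\chi_J\|_p^2\le N_1s(\ell)\ell^{2/p-1}\le N_1s(\ell_0)\ell_0^{2/p-1}.
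\]
Since $s(\ell_0)\le\int_{2J}w^2\,dm$, we have proved that
\[
\Big(\fint_Jw^p\,dm\Big)^{1/p}\le N_1\Big(\fint_{2J}w^2\,dm\Big)^{1/2}\qquad\text{whenever }2J\Subset(0,m_\infty).
\]
In a weak reverse H\"older inequality that holds for all such intervals, the exponent on the right can be lowered to any positive number at the cost of a larger constant \cite{IN}. This gives \eqref{RH} with $K=K(p,N)$. \qed

\subsection{Proof of Proposition \ref{sys}}
The example reflects the failure of $L_p$-dissipativity for complex coefficients; see \cite{CM}. Let
\[
\zeta=i-\frac1p,\qquad a=1-\frac{2i}{1-2/p}.
\]
Since $\operatorname{Re}a=1$, the complex equation \eqref{eq} with $a_{jk}=a\delta_{jk}$ is a strongly elliptic real system of two equations. A direct computation gives $a(\zeta^2+\zeta)=\lambda+i\sigma$ with $\sigma\in\bR$ and $\lambda=1-1/(pp')>0$.

Suppose that \eqref{est} holds for this $\lambda$ with a fixed $N$ along a sequence $\alpha\to\infty$. Apply it with $F=0$ to $u(z',y-\alpha)$, where $u\in C_0^\infty(\bR^{d+1})$. We have $(1+y/\alpha)^\alpha\to e^y$ and $\alpha/(y+\alpha)\to1$ locally uniformly. In the limit,
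\[
\lambda\|u\|_{L_p(\bR^{d+1},\,e^ydz)}\le N\|u_t+\lambda u-a(\Delta u+u_y)\|_{L_p(\bR^{d+1},\,e^ydz)}.
\]
The operator on the right annihilates $e^{i\sigma t+\zeta y}$, and $|e^{i\sigma t+\zeta y}|^pe^y=1$. Take $u=e^{i\sigma t+\zeta y}\xi(\ep z)$ with a nonzero $\xi\in C_0^\infty(\bR^{d+1})$. The ratio of the right-hand side to the left-hand side is then $O(\ep)$ as $\ep\to0$, a contradiction. \qed

\end{document}
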